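# A Sharp White Noise Equivalence for Combinatorial Inference in Gaussian Graphical Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Minimax theory for testing the structure of a Gaussian graphical model has been developed one family of hypotheses at a time. We show that all such problems reduce to a Gaussian mean model. For arbitrary composite hypotheses, $n$ observations from $N_d(0,\Sigma)$ have asymptotically the same minimax risk as one observation of the entries of $\Sigma$ in independent Gaussian noise, up to a factor $1+o(1)$ in the sample size. We assume only that $n$ and $1/\|\Sigma-I\|$ exceed a fixed power of $\log(dn)$. Over the usual class of $s$-sparse, well conditioned precision matrices, the same holds up to a constant factor once $n\ge s^2\operatorname{polylog}(dn)$. The proof combines an interpolation between samples of unequal signal strength with a regularity lemma for priors.

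*Keywords:* combinatorial inference, minimax testing, comparison of experiments, strong data processing, cumulants.

## 1. Introduction

A Gaussian graphical model records conditional dependence in the zero pattern of a precision matrix. Let $X_1,\dots,X_n$ be independent $N_d(0,\Sigma)$ vectors, let $\Theta=\Sigma^{-1}$, and join $j\ne k$ by an edge when $\Theta_{jk}\neq0$. Neykov, Lu and Liu (2019) introduced *combinatorial inference*, in which one tests a global feature of this graph. Every such problem has the form
$$H_0:\Sigma\in\mathcal S_0\quad\text{versus}\quad H_1:\Sigma\in\mathcal S_1 ,$$
and both sets can be very irregular.

**Connectivity.** The null hypothesis is a union of exponentially many pieces, one for each bipartition of the vertices.

**Maximum degree.** Both hypotheses allow a number of edges proportional to $d$, in unknown positions and with unknown weights.

**Community structure.** The graph is a disjoint union of cliques, and the hypotheses concern the partition. No single edge need be detectable.

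For an experiment $\mathsf E$ indexed by $\Sigma$, the minimax risk over randomized tests is
$$\gamma(\mathsf E)=\inf_\psi\Big[\sup_{\Sigma\in\mathcal S_0}\mathbb P_\Sigma(\psi=1)+\sup_{\Sigma\in\mathcal S_1}\mathbb P_\Sigma(\psi=0)\Big].$$
Write $\mathsf S_n$ for the experiment of observing $X_1,\dots,X_n$. Neykov, Lu and Liu bound $\gamma(\mathsf S_n)$ from below by adding random edges to one null graph, and from above by certifying a witness subgraph. Their bounds agree in order for many properties, but they do not determine the risk for a general pair of hypotheses. One obstacle is that the sample covariance matrix has rank $n$ when $n\ll d$, so its entries are strongly dependent.

This obstacle is absent from the *white noise experiment* $\mathsf W_t$, in which one observes independent variables
$$Y_{jk}\sim N(\Sigma_{jk},1/t)\quad(j<k),\qquad Y_{jj}\sim N(\Sigma_{jj},2/t).$$
We show that the dependence has no first-order effect on any testing problem. Suppose that $n\to\infty$ and
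$$n\ge(\log dn)^{241},\qquad \sup_{\Sigma\in\mathcal S_0\cup\mathcal S_1}\|\Sigma-I\|\le(\log dn)^{-112}. \tag{1.1}$$
Then, uniformly over all choices of $\mathcal S_0$ and $\mathcal S_1$,
$$\gamma(\mathsf W_{(1+o(1))n})-o(1)\ \le\ \gamma(\mathsf S_n)\ \le\ \gamma(\mathsf W_{(1-o(1))n})+o(1). \tag{1.2}$$

### 1.1 Contributions

The main result is a nonasymptotic form of (1.2). Apart from the operator norm bound, it assumes nothing about the hypotheses. Since the loss is a factor $1+o(1)$, sharp thresholds pass between the two experiments together with their constants.

We then treat the full parameter space of Neykov, Lu and Liu, whose matrices need not be close to the identity. There the equivalence holds up to an explicit constant factor, under their sparsity condition with a larger power of the logarithm.

The proof develops three tools that may be useful elsewhere. The first is an interpolation showing that Bayes errors depend only on logarithmically many power sums of the signal strengths. The second is a two-sided comparison of transport distances with distances between cumulants. The third is a summary of the data after which the posterior satisfies a strong data processing inequality.

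### 1.2 Related Work

The framework of Neykov, Lu and Liu was extended to monotone graph invariants by Lu, Neykov and Liu (2017), and to Ising models by Neykov and Liu (2019). Arias-Castro, Bubeck and Lugosi (2012) study the detection of structured correlations under a simple null. The corresponding problems for Gaussian means have their own literature; see Addario-Berry et al. (2010) and Choi, Patil and Rinaldo (2026).

The classical way to connect two models is Le Cam equivalence (Brown and Low, 1996; Nussbaum, 1996). For Gaussian time series it was established by Golubev, Nussbaum and Zhou (2010) and Butucea, Meister and Rohde (2024). A Wishart matrix is close to a Gaussian matrix in total variation only when $n\gg d^3$ (Jiang and Li, 2015; Bubeck et al., 2016).

The closest results concern spiked matrices. Brennan and Bresler (2019) and Bresler and Harbuzova (2025) give polynomial time reductions between the sparse spiked Wigner and spiked covariance models. The two-way equivalences of the latter paper are for $n\ge d$. Perry et al. (2018) transfer second moment bounds between the two spiked models. For comparisons of posterior quantities with those of a Gaussian channel, see Krzakala, Xu and Zdeborová (2016) and Zou and Reeves (2026). To our knowledge, no published result covers arbitrary composite hypotheses when $n\ll d$. Section 2.2 shows that in this regime one cannot proceed by simulating the samples from white noise.

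Several ingredients are borrowed. Comparing experiments through two-decision problems goes back to Torgersen (1970). Differentiating replica averages along a path is standard in spin glass theory (Guerra and Toninelli, 2002). Iterating a Poincaré inequality under matching moments is the idea of Fathi (2021). Appell polynomials and cumulant tensors are central to recent work on the Kannan–Lovász–Simonovits conjecture; see Bizeul, Klartag and Lehec (2026) and the references there. Cumulants of near-identity images of a Gaussian also appear in Chen et al. (2026).

Our regularity lemma uses the information bottleneck (Tishby, Pereira and Bialek, 1999) and its link with hypercontractivity (Ahlswede and Gács, 1976; Anantharam et al., 2013). It is in the spirit of the decomposition theorem of Austin (2018), and one step adapts the generalization bound of Xu and Raginsky (2017).

### 1.3 Notation

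We write $|a|$ for the Euclidean (Frobenius) norm of a vector or tensor, $\|\cdot\|$ for the operator norm, and $\|u\|_p=(\mathbb E|u|^p)^{1/p}$. For a tensor $a$ of order at least two, $\|a\|_*$ is the largest operator norm of a matrix obtained by splitting its indices into two nonempty groups. The $k$th cumulant tensor of a law $\mu$ is $\kappa_k(\mu)$, and $N_v=N(0,vI)$. The symbol $Z$ denotes a standard Gaussian element of the Euclidean space at hand. On symmetric matrices with the trace inner product, $\mathsf W_t$ amounts to observing $\sqrt{t/2}\,\Sigma+Z$.

We use $\mathrm{KL}$, $I(\cdot\,;\cdot)$, $\mathrm{TV}$ and $W_2$ for relative entropy, mutual information, total variation and the quadratic transport distance. The inequalities of Talagrand (1996) and Gross (1975) state that, for $\nu=N(x,vI)$,
$$W_2^2(\mu,\nu)\le 2v\,\mathrm{KL}(\mu\|\nu)\le v^2\int\Big|\nabla\log\frac{d\mu}{d\nu}\Big|^2d\mu. \tag{1.3}$$
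The shifted chain rule of Altschuler and Chewi (2023) gives, for any laws $\mu,\mu',\nu$,
$$\mathrm{KL}(\mu*N_v\,\|\,\nu*N_v)\le \mathrm{KL}(\mu'\|\nu)+\frac{W_2^2(\mu,\mu')}{2v}. \tag{1.4}$$

Throughout, $L$ is an integer exceeding a sufficiently large absolute constant, $\epsilon=2^{-L}$, and $\Delta=\Sigma-I$.

### 1.4 Organization of the Paper

Section 2 states the main theorem and gives applications. Sections 3 and 4 present its two ingredients, and Section 5 discusses limitations. Section 6 proves the main theorem. The remaining proofs are in Appendices A–E.

## 2. White Noise Equivalence

A *prior* is a finitely supported law of a pair $\vartheta=(\Sigma,f)$, where $f\in\{0,1\}$ is a label. Given a prior, let $r(\mathsf E)$ be the smallest probability of error in guessing $f$ from the data of $\mathsf E$.

**Definition 2.1 (Testing Order).** We write $\mathsf E\preceq_\eta\mathsf F$ on a set of covariance matrices if $r(\mathsf F)\le r(\mathsf E)+\eta$ for every prior on that set.

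Errors add along chains of comparisons. If $\mathsf E$ can be simulated from $\mathsf F$, then $\mathsf E\preceq_0\mathsf F$. Conditioning on the data of a third, independent experiment $\mathsf G$ shows that
$$\mathsf E\preceq_\eta\mathsf F\quad\text{implies}\quad\mathsf E\otimes\mathsf G\preceq_\eta\mathsf F\otimes\mathsf G. \tag{2.1}$$
For a dominated experiment, $\gamma=1-\inf\mathrm{TV}(P_0,P_1)$, where $P_i$ ranges over finite mixtures under $H_i$ (Le Cam's theorem; see Kraft, 1955). Hence $\mathsf E\preceq_\eta\mathsf F$ implies $\gamma(\mathsf F)\le\gamma(\mathsf E)+2\eta$.

**Theorem 2.1 (Sharp Equivalence).** *Suppose that $dn\le2^{L/10}$ and $n\ge L^{240}$, and let $n'=\lceil(1+1/L)n\rceil$. On the set $\mathcal U=\{\Sigma:\|\Sigma-I\|\le L^{-111}\}$,*
$$\mathsf S_n\preceq_{8/L}\mathsf W_{n'}\qquad\text{and}\qquad\mathsf W_n\preceq_{8/L}\mathsf S_{n'}.$$
*In particular, for all $\mathcal S_0,\mathcal S_1\subset\mathcal U$,*
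$$\gamma(\mathsf W_{n'})\le\gamma(\mathsf S_n)+16/L,\qquad\gamma(\mathsf S_{n'})\le\gamma(\mathsf W_n)+16/L.$$

Taking $L=\lceil10\log_2(dn)\rceil$ gives (1.2). A linear change of variables moves the center of $\mathcal U$ to any positive definite matrix.

*Proof Sketch.* The argument has four steps, which are carried out in Section 6.

**Step 1** (*Exchange the samples for white noise*). We fade out the signal in the $n$ samples while fading in the white noise. A small batch of auxiliary samples compensates for the change, so that the Bayes error barely moves.

**Step 2** (*Absorb the auxiliary samples*). We dominate the auxiliary batch by white noise, with a polylogarithmic loss. The batch is so small that this loss is harmless.

**Step 3** (*Pay for white noise with samples*). A second interpolation dominates that small amount of white noise by ordinary samples.

**Step 4** (*Combine the comparisons*). We chain the three relations using (2.1). $\square$

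Now fix $C,C'\ge1$. Following Neykov, Lu and Liu, let $\mathcal M(s)$ consist of the symmetric matrices $\Theta$ with eigenvalues in $[C^{-1},C]$ whose columns have at most $s$ nonzero entries and $\ell_1$ norm at most $C'$.

**Corollary 2.2 (Sparse Precision Matrices).** *There is a constant $K=K(C,C')$ such that, if $dn\le2^{L/10}$ and $n\ge Ks^2L^{240}$, then for all hypotheses about $\Theta\in\mathcal M(s)$,*
$$\gamma(\mathsf W_{2C^2n})-18/L\ \le\ \gamma(\mathsf S_n)\ \le\ \gamma(\mathsf W_{n/(2C^2)})+18/L.$$

Factors of order $C^{\pm2}$ are unavoidable, because the Fisher information for a variance $v$ is $1/(2v^2)$.

### 2.1 Some Applications

The following examples are stated in the regime (1.1).

**Example 2.1 (Only Frobenius Distances Matter).** The experiment $\mathsf W_t$ depends on its parameter set only through the distances $\sqrt t\,|\Sigma-\Sigma'|$. Suppose that two testing problems are related by a bijection which preserves labels and multiplies Frobenius distances by $\lambda$. Then $\lambda^2n$ samples for the first problem are equivalent, in the sense of (1.2), to $n$ samples for the second, provided both satisfy (1.1). In particular, for any hypotheses about $\Gamma$ in the model $\Sigma=I+\theta\Gamma$, sample size and signal strength enter only through $n\theta^2$.

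**Example 2.2 (Separate Samples for Each Pair).** Suppose that $\Sigma$ has unit diagonal. Map it to the block diagonal matrix formed by its $\binom d2$ principal $2\times2$ submatrices. This map preserves Frobenius distances and does not increase $\|\Sigma-I\|$. So, for every testing problem, $n$ joint observations of all variables are asymptotically worth exactly as much as a separate sample of size $n$ for each pair of variables.

**Example 2.3 (Sparse Graphs).** Let $\Theta=I-\Gamma$, where $\Gamma$ is a weighted adjacency matrix with at most $k$ edges, degrees at most $s$, and weights in $[-\theta,\theta]$. Then $|\Sigma-I-\Gamma|\le2\|\Gamma\|\,|\Gamma|\le3s\sqrt k\,\theta^2$. If $ns^2k\theta^4\to0$, replacing $\Sigma$ by $I+\Gamma$ changes the white noise data by $o(1)$ in total variation. Every test about the graph then reduces to observing each edge weight in independent $N(0,1/n)$ noise. This is the model of Addario-Berry et al. (2010), with an arbitrary null hypothesis.

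**Example 2.4 (Community Structure).** Let $\Theta=I-\theta A$, where $A$ is the adjacency matrix of a partition of all $d$ vertices into cliques of size $s$. Then $\Sigma$ has a known constant diagonal, and for $j\ne k$,
$$\Sigma_{jk}=\frac{\theta A_{jk}}{(1+\theta)(1+\theta-s\theta)}=(1+o(1))\,\theta A_{jk}.$$
Thus every hypothesis about the partition has the same sharp threshold as in the Gaussian block model with signal $\theta\sqrt n$. The case $s=2$ is the planted matching model.

### 2.2 Why Simulation Does Not Suffice

Let $\delta=L^{-111}$, and suppose that $\delta\sqrt d\to\infty$ and $t=o(d)$. Then $\mathsf W_t$ cannot simulate even one sample over $\mathcal U$.

To see this, give $\Delta$ a zero diagonal and independent symmetric entries $\pm a$ above it, with $a=\delta/(3\sqrt d)$. With probability tending to one, $\|\Delta\|\le\delta$, and a true sample $X$ satisfies $|X|^2\le2d$ and $X^T\Delta X\ge\delta^2d/10$.

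Given the white noise data, the entries of $\Delta$ remain independent, with means $a\tanh(taY_{jk})$. These means form a Wigner matrix with sub-Gaussian entries of scale $a^2\sqrt t$, so its norm is $O_{\mathbb P}(a^2\sqrt{td})$. Any $x$ generated from the data with $|x|^2\le2d$ therefore has
$$x^T\Delta x=O_{\mathbb P}\big(\delta^2\sqrt{td}+\delta\sqrt d\big)=o_{\mathbb P}(\delta^2d).$$
Hence the Le Cam deficiency tends to its maximal value.

## 3. Samples of Unequal Strength

A sample has *strength* $u\ge0$ if its law is $N(0,I+u\Delta)$. Strength can always be lowered, since $\sqrt\lambda X+\sqrt{1-\lambda}\,Z$ has strength $\lambda u$. Let $\mathsf E(u,t)$ consist of independent samples with strengths $u=(u_1,\dots,u_m)$, together with $\mathsf W_t$.

**Proposition 3.1 (Conserved Power Sums).** *Let $(u(s),t(s))$, $0\le s\le1$, be a continuously differentiable path with nonnegative coordinates along which*
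$$t+\sum_iu_i^2\qquad\text{and}\qquad\sum_iu_i^j\quad(3\le j\le L)$$
*are constant. Suppose that $\delta\max(1,u_i(s))\le1/(32L^2)$ for all $i$ and $s$, and that $d\sum_i\int_0^1|\dot u_i|\,ds\le2^{L/2}$. Then, for every prior on $\{\|\Delta\|\le\delta\}$, the Bayes errors at the two ends of the path differ by at most $2/L$.*

The next lemma supplies such paths.

**Lemma 3.2 (Compensating Strengths).** *If $\sum_{j=1}^L|c_j|(2L^2)^j\le1/2$, there are smooth functions $v_1,\dots,v_L:[0,1]\to(0,1)$ such that $\sum_lv_l(s)^j+c_js^j$ is constant in $s$ for each $j\le L$, and $\sum_l\int_0^1|\dot v_l|\,ds\le L$.*

## 4. Dominating Samples by White Noise

The auxiliary samples in our interpolation are stronger than the original ones, so they cannot be simulated from the data. They are removed by the following theorem.

**Theorem 4.1 (Coarse Domination).** *If $dm\le2^{L/10}$, then $\mathsf S_m\preceq_{4/L}\mathsf W_{L^{66}m}$ on $\{\|\Delta\|\le L^{-31}\}$.*

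The proof first uses white noise to make the posterior highly concentrated. It then shows that, under such a posterior, the law of the samples is determined by its first $L$ cumulants. These cumulants carry almost no information about the label.

### 4.1 Cumulants and Transport

In this subsection, laws live on $\mathbb R^D$ with $D\le2^L$ and have moments of all orders.

**Definition 4.1 (Regular Law).** A law is *$\sigma$-regular* if
$$\|u-\mathbb Eu\|_p\le\sigma\|\nabla u\|_q\qquad\text{whenever }2\le p\le4\text{ and }\frac1q=\frac1p-\frac1{4L},$$
for every smooth tensor-valued $u$ whose derivatives grow at most polynomially.

**Definition 4.2 (Tame Sequence).** A sequence $(\kappa_1,\dots,\kappa_L)$ of symmetric tensors is *$\sigma$-tame* if $\|\kappa_k\|_*\le k!\,\sigma^k$ for $2\le k\le L$.

**Proposition 4.2 (Prescribed Cumulants).** *If $(\kappa_k)$ is $\sigma/(2L^2)$-tame, there is a $6\sigma$-regular law whose first $L$ cumulants are $\kappa_1,\ \kappa_2+\sigma^2I,\ \kappa_3,\dots,\kappa_L$.*

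**Proposition 4.3 (Cumulants Determine Transport).** *Let $\mu,\nu$ be $\sigma$-regular, let $\tau\ge L^5\sigma$, and put $\lambda_k=\kappa_k(\mu)-\kappa_k(\nu)$. Then*
$$W_2(\mu*N_{2\tau^2},\nu*N_{2\tau^2})\le\tau\Big(\sum_{k=1}^L\tau^{-k}|\lambda_k|+2\epsilon\Big), \tag{4.1}$$
$$|\lambda_k|\le(6L\tau)^k\big(W_2(\mu,\nu)/\tau+\epsilon\big),\qquad1\le k\le L. \tag{4.2}$$

### 4.2 Closed Priors

Consider a channel $\vartheta\mapsto P_\vartheta$ on a finite set, and write $P_\rho=\sum_\vartheta\rho(\vartheta)P_\vartheta$.

**Definition 4.3 (Closed Prior).** A prior $\rho$ is *$A$-closed* for the channel if $\mathrm{KL}(P_{\rho'}\|P_\rho)\le\mathrm{KL}(\rho'\|\rho)/A$ for every prior $\rho'$.

Conditioning on all of the data need not give a closed posterior. A suitable summary of the data does, after a negligible amount of side information is added.

**Proposition 4.4 (Regularity Lemma).** *Let $Y=\mu_\vartheta+Z$ with $|\mu_\vartheta|^2\le K$, and let $A\ge2$ be an integer. For every prior there are finite-valued variables $V$ and $U$ such that:*

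1. *$V$ is a randomized function of $16AL^3$ conditionally independent copies of $Y$;*
2. *$I(U;\vartheta\mid V)\le4ALK\epsilon$;*
3. *every conditional law of $\vartheta$ given $(V,U)$ is $A$-closed for the channel $Y$.*

## 5. Discussion

The exponents of $L$ have not been optimized, and they are too large for the bounds to be useful at practical sample sizes. The tests obtained are Bayes tests, and we make no claim about their computational cost. The theorem reduces each problem to a Gaussian mean model, where the threshold must still be evaluated. Finally, the proof uses the fact that the log moment generating function of a Gaussian sample is linear in $\Sigma$. It does not cover Ising models.

## 6. Proof of Theorem 2.1

**Step 1** (*Exchange the samples for white noise*). Put $a=L^{80}$ and $m=\lceil32L^6n/a^3\rceil$. Since $n\ge a^3$, we have $m\le33L^6n/a^3$. Take $c_1=c_2=0$ and $c_j=n/(ma^j)$ for $3\le j\le L$. Then
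$$\sum_jc_j(2L^2)^j\le\frac{16L^6n}{ma^3}\le\frac12,$$
so Lemma 3.2 provides functions $v_l$. Consider the path with $n$ samples of strength $s$, with $m$ auxiliary samples of strength $av_l(s)$ for each $l\le L$, and with $t(s)=n(1-s^2)$.

The quantities in Proposition 3.1 are constant along this path. All strengths are at most $a$, and their total variation is at most $n+maL\le2n$. Let $\mathsf A_s$ denote the auxiliary samples at time $s$. The proposition gives
$$\mathsf S_n\otimes\mathsf A_1\preceq_{2/L}\mathsf W_n\otimes\mathsf A_0,\qquad\mathsf W_n\otimes\mathsf A_0\preceq_{2/L}\mathsf S_n\otimes\mathsf A_1. \tag{6.1}$$

**Step 2** (*Absorb the auxiliary samples*). Each $\mathsf A_s$ can be simulated from $mL\le n$ samples of $N(0,I+a\Delta)$, and $\|a\Delta\|\le L^{-31}$. White noise at level $t$ for $I+a\Delta$ is white noise at level $a^2t$ for $\Sigma$. By Theorem 4.1,
$$\mathsf A_s\preceq_{4/L}\mathsf W_\tau,\qquad\tau=L^{67}ma^2\le33n/L^7. \tag{6.2}$$

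**Step 3** (*Pay for white noise with samples*). Put $m'=\lceil8L^4\tau\rceil$, so that $m'L\le9L^5\tau\le n/L$. Apply Lemma 3.2 with $c_2=\tau/m'$ and all other $c_j$ equal to zero. Consider the path with $m'$ samples of each strength $v_l(s)$ and with $t(s)=\tau s^2$. It satisfies the hypotheses of Proposition 3.1. Its initial experiment can be simulated from $\mathsf S_{m'L}$, and its final experiment contains $\mathsf W_\tau$. Therefore
$$\mathsf W_\tau\preceq_{2/L}\mathsf S_{m'L}. \tag{6.3}$$

**Step 4** (*Combine the comparisons*). By (2.1) and (6.1)–(6.3),
$$\mathsf S_n\preceq_{2/L}\mathsf W_n\otimes\mathsf A_0\preceq_{4/L}\mathsf W_{n+\tau}$$
and
$$\mathsf W_n\preceq_{2/L}\mathsf S_n\otimes\mathsf A_1\preceq_{4/L}\mathsf S_n\otimes\mathsf W_\tau\preceq_{2/L}\mathsf S_{n+m'L}.$$
Both $n+\tau$ and $n+m'L$ are at most $n'$. $\square$

## Appendix A. Interpolation Proofs

### Proof of Proposition 3.1

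**Step 1** (*Replicas*). Fix a prior. Let $p_\vartheta$ be the density of all the data in $\mathsf E(u,t)$, and let $\bar p$ be its prior average. Write $\langle\cdot\rangle$ for the average over *replicas* $\vartheta_1,\vartheta_2,\dots$ drawn independently from the posterior. Let $\hat f$ be the mean label of the first $L^2$ replicas, and put
$$\psi=\min(\hat f,1-\hat f),\qquad R(u,t)=\mathbb E\langle\psi\rangle.$$
The Bayes error is $\mathbb E\min(\langle f\rangle,1-\langle f\rangle)$, and $\hat f$ has posterior standard deviation at most $1/(2L)$. So $R$ is within $1/(2L)$ of the Bayes error. It suffices to show that $R$ changes by at most $1/L$ along the path.

For a function $\Psi$ of $k$ replicas and a function $b$ of one, either of which may be matrix-valued, define
$$\mathcal D_b\Psi=\big(b(\vartheta_1)+\dots+b(\vartheta_k)-(k-1)b(\vartheta_{k+1})\big)\Psi.$$
The quantity $\bar p\langle\Psi\rangle$ is a linear combination of the terms $p_{\vartheta_1}\cdots p_{\vartheta_k}/\bar p^{\,k-1}$. Hence, for any first derivative $\partial$ in the data or in $(u,t)$, with $\Psi$ held fixed,
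$$\partial\big(\bar p\langle\Psi\rangle\big)=\bar p\,\langle\mathcal D_{\partial\log p}\Psi\rangle. \tag{A.1}$$
All integrands below are bounded by a polynomial times a finite Gaussian mixture. This justifies differentiating under the integral and integrating by parts.

**Step 2** (*Derivative in a strength*). Define the following functions of $\vartheta$ and a complex variable $z$:
$$B(z)=I-(I+z\Delta)^{-1},\qquad\beta(z)=\operatorname{tr}\Delta(I+z\Delta)^{-1}.$$
Let $x$ be the $i$th sample. Then $\partial_{u_i}\log p=\frac12(x^TB'(u_i)x-\beta(u_i))$ and $\nabla_x\log p=-x+B(u_i)x$. For a matrix-valued $\Psi$, the integral of $\operatorname{div}_x(\bar p\langle\Psi\rangle x)$ vanishes. By (A.1), this says that
$$\mathbb E\langle x^T\Psi x\rangle=\mathbb E\operatorname{tr}\langle\Psi\rangle+\mathbb E\langle x^T(\mathcal D_{B(u_i)}\Psi)x\rangle. \tag{A.2}$$
Put $\Psi_k(z)=\mathcal D_{B(z)}^k\mathcal D_{B'(z)}\psi$. Differentiating $R$ and applying (A.2) $L$ times gives
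$$\partial_{u_i}R=G(u_i)+\tfrac12\mathbb E\langle x^T\Psi_L(u_i)x\rangle,$$
where
$$G(z)=\frac12\sum_{k=0}^{L-1}\mathbb E\operatorname{tr}\langle\Psi_k(z)\rangle-\frac12\mathbb E\langle\mathcal D_{\beta(z)}\psi\rangle.$$
In this definition the replicas have their law under $\mathsf E(u,t)$, whatever the value of $z$. In particular, the function $G$ is the same for every $i$.

Let $z_0=1/(16L^2\delta)$. For $|z|\le z_0$ we have $\|B\|\le1/(8L^2)$, $\|B'\|\le2\delta$ and $|\beta|\le2d\delta$. At most $2L^2$ replicas occur, so $\mathcal D_b$ multiplies supremum norms by at most $4L^2\sup\|b\|$. Thus $\|\Psi_k\|\le2^{-k}$, and $G$ is analytic with $|G|\le2d$ on this disc. Write $G(z)=\sum_jg_jz^j$. Since $u_i\le z_0/2$ and $\mathbb E|x|^2\le2d$, Cauchy's estimates give
$$\Big|\partial_{u_i}R-\sum_{j=0}^{L-1}g_ju_i^j\Big|\le5d\,2^{-L}. \tag{A.3}$$
Expanding $B$ and $\beta$ at zero shows that
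$$g_0=0,\qquad2g_1=\mathbb E\operatorname{tr}\langle\mathcal D_\Delta\mathcal D_\Delta\psi\rangle-\mathbb E\langle\mathcal D_{|\Delta|^2}\psi\rangle.$$

**Step 3** (*Derivative in the noise level*). Write the white noise as $Y=\omega\Delta+Z$ with $\omega=\sqrt{t/2}$. Then $\partial_\omega\log p=\operatorname{tr}(Y\Delta)-\omega|\Delta|^2$ and $\nabla_Y\log p=-Y+\omega\Delta$. Integration by parts gives
$$\mathbb E\operatorname{tr}\big(Y\langle\mathcal D_\Delta\psi\rangle\big)=\omega\,\mathbb E\operatorname{tr}\langle\mathcal D_\Delta\mathcal D_\Delta\psi\rangle.$$
Hence $\partial_\omega R=2\omega g_1$, that is, $\partial_tR=g_1/2$. By continuity this also holds at $t=0$.

**Step 4** (*Cancellation*). By (A.3), the derivative $dR/ds$ is within $5d\,2^{-L}\sum_i|\dot u_i|$ of
$$\frac{g_1}2\frac d{ds}\Big(t+\sum_iu_i^2\Big)+\sum_{j=3}^L\frac{g_{j-1}}j\frac d{ds}\sum_iu_i^j=0.$$
So $R$ changes by at most $5\cdot2^{-L/2}\le1/L$. $\square$

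### Proof of Lemma 3.2

Let $T(x)$ be the Chebyshev polynomial of degree $L$ evaluated at $2x-1$. Expand
$$\exp\Big(\sum_{j=1}^L\frac{c_js^j}{jx^j}\Big)=1+\sum_{k\ge1}e_ks^kx^{-k},$$
and let $T_s(x)$ be the polynomial part of the product of this series with $T(x)$.

A polynomial of degree $L$ whose roots have power sums $p_j$ is proportional to $x^L\exp(-\sum_jp_jx^{-j}/j)$. Comparing the top $L+1$ coefficients shows that the $j$th power sum of the roots of $T_s$ equals that of $T$ minus $c_js^j$, for $j\le L$.

By Taylor's theorem and Markov's inequality, the polynomial part of $x^{-k}T(x)$ is bounded on $[0,1]$ by $\sup|T^{(k)}|/k!\le(2L^2)^k$. Also $\sum_k|e_k|(2L^2)^k\le e^{1/2}-1$. Hence $|T_s-T|<1$ on $[0,1]$. As $T$ alternates between $\pm1$ at $L+1$ points of $[0,1]$, the polynomial $T_s$ has $L$ simple roots $v_l(s)\in(0,1)$. They are smooth in $s$.

If $T(x)\ne0$, then $s\mapsto T_s(x)$ is a nonzero polynomial of degree at most $L$. So at most $L$ pairs $(l,s)$ satisfy $v_l(s)=x$. Integrating this count over $x\in(0,1)$ bounds the total variation by $L$. $\square$

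## Appendix B. Cumulant Proofs

**Lemma B.1.**

1. *If $\operatorname{Var}u\le\sigma^2\mathbb E|\nabla u|^2$ for all locally Lipschitz $u$, then the law is $3\sigma$-regular.*
2. *If $\Phi$ is a polynomial map with $\mathbb E\|\nabla\Phi(Z)\|^{4L}\le\sigma^{4L}$, then $\Phi(Z)$ is $3\sigma$-regular.*
3. *The convolution of a $\sigma$-regular law and a $\sigma'$-regular law is $(\sigma+\sigma')$-regular.*
4. *Suppose that the law of $\xi$ given a finite-valued $\alpha$ is always $\sigma$-regular, and that $\operatorname{Var}\mathbb E[u(\xi)\mid\alpha]\le\operatorname{Var}u(\xi)/64$ for all $u\in L^2$. Then $\xi$ is $2\sigma$-regular.*

*Proof.* For part 1, let $u$ be centered and $2\le p\le4$. The Poincaré and Hölder inequalities give
$$\operatorname{Var}|u|^{p/2}\le4\sigma^2\|u\|_p^{p-2}\|\nabla u\|_p^2,\qquad(\mathbb E|u|^{p/2})^2\le\|u\|_2^p\le\sigma^2\|u\|_p^{p-2}\|\nabla u\|_p^2.$$
Adding them yields $\|u\|_p\le3\sigma\|\nabla u\|_p$. Part 2 follows by applying this bound to $u\circ\Phi$ and using Hölder's inequality. For part 3, center in the two summands one after the other.

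For part 4, the map $u\mapsto\mathbb E[u\mid\alpha]-\mathbb Eu$ on tensor-valued functions has norm at most $1/8$ on $L^2$ and at most $2$ on $L^\infty$. By Riesz–Thorin interpolation, its norm on $L^p$ is at most $1/2$ for $2\le p\le4$. Thus $\|u-\mathbb Eu\|_p\le2\|u-\mathbb E[u\mid\alpha]\|_p\le2\sigma\|\nabla u\|_q$. $\square$

Iterating Definition 4.1 shows that, for $k\le L$,
$$\|u\|_2\le\sigma^k\|\nabla^ku\|_4\qquad\text{if }\mathbb E\nabla^ju=0\text{ for all }j<k. \tag{B.1}$$
Let $\Lambda(\eta)=\sum_k\langle\kappa_k,\eta^{\otimes k}\rangle/k!$ be the formal cumulant series of a law. Its *Appell tensors* are defined by
$$e^{\langle\eta,x\rangle-\Lambda(\eta)}=\sum_j\langle\mathcal A_j(x),\eta^{\otimes j}\rangle/j!.$$
For symmetric $a$, the polynomial $\langle a,\mathcal A_j\rangle$ has $j$th derivative $j!\,a$, and all its derivatives of order less than $j$ have mean zero.

**Lemma B.2.** *The cumulants of a $\sigma$-regular law are $3\sigma$-tame. The cumulants of a law are $6\sigma$-tame if every polynomial $u$ satisfies*
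$$\operatorname{Var}u\le\sum_{i\ge1}\sigma^{2i}\,\mathbb E|\nabla^iu|^2. \tag{B.2}$$

*Proof.* In the first case, (B.1) gives $\|\langle a,\mathcal A_j\rangle\|_2\le j!\,\sigma^j|a|$ for $j\le L$. Consider the formal identity
$$\Lambda(\eta+\eta')-\Lambda(\eta)-\Lambda(\eta')=\log\Big(1+\sum_{i,j\ge1}\frac{\mathbb E\langle\mathcal A_i,\eta^{\otimes i}\rangle\langle\mathcal A_j,\eta'^{\otimes j}\rangle}{i!\,j!}\Big).$$
Measure a term of bidegree $(i,j)$ by its operator norm as a bilinear form on symmetric tensors. This norm is submultiplicative, and the $(i,j)$ term of the sum has norm at most $\sigma^{i+j}$. The coefficient of $x^iy^j$ in $-\log(1-\sum_{i,j\ge1}x^iy^j)$ is at most $3^{i+j}$, as one sees by setting $x=y=1/3$. The $(i,j)$ term on the left is $\kappa_{i+j}/(i!\,j!)$, so $\|\kappa_k\|_*\le k!\,(3\sigma)^k$.

In the second case, put $u=\langle a,\mathcal A_j\rangle$ and $n_i=\sigma^{2i}\mathbb E|\nabla^iu|^2$. By (B.2), $n_i\le\sum_{l>i}n_l$ for $i<j$. Hence $n_0\le2^jn_j$, and the same argument applies with $2\sigma$ in place of $\sigma$. $\square$

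**Lemma B.3.** *Consider a contraction of tensors $a_1,\dots,a_r$ in which no tensor is contracted with itself.*

1. *Declare each free index an input or an output. Suppose that the contracted pairs can be oriented acyclically so that each tensor has an incoming and an outgoing index. Then the resulting matrix has operator norm at most $\prod_i\|a_i\|_*$.*
2. *If the contraction is connected and each tensor keeps a free index, then its $\|\cdot\|_*$ norm is at most $\prod_i\|a_i\|_*$.*

*Proof.* In part 1, the matrix is a product of flattenings of the $a_i$, each tensored with an identity. For part 2 with $r=2$, any nontrivial split of the free indices puts an input on one tensor and an output on the other. Orient the contracted pairs from the former to the latter and use part 1. The general case follows by adding tensors one at a time, in an order that preserves connectivity. $\square$

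### Proof of Proposition 4.2

By scaling and translation, take $\sigma=1$ and $\kappa_1=0$. Put $R=L^2$. For a sequence $a=(a_2,\dots,a_L)$ of symmetric tensors, set $[a]=\sum_kR^k\|a_k\|_*$. Let $H_j$ be the Hermite tensors, which are the Appell tensors of $Z$, and let $h_j$ be the scalar Hermite polynomials. Define
$$u_a(z)=\sum_{k=2}^La_k\big(H_{k-1}(z),\cdot\big),\qquad\xi_a=Z+u_a(Z).$$
The Gaussian shift formula gives, as formal series,
$$\log\mathbb Ee^{\langle\eta,\xi_a\rangle}=\frac{|\eta|^2}2+\log\mathbb Ee^{\langle\eta,u_a(Z+\eta)\rangle}=\frac{|\eta|^2}2+\sum_k\langle a_k,\eta^{\otimes k}\rangle+\sum_{r\ge2}\frac{\kappa_r(F)}{r!},$$
where
$$F=\sum_{k=2}^L\sum_{j=1}^{k-1}\binom{k-1}j\big\langle a_k,\eta^{\otimes(k-j)}\otimes H_j(Z)\big\rangle.$$
Let $\mathcal N(a)$ be the sequence of symmetric coefficients of degrees $2,\dots,L$ in $\sum_{r\ge2}\kappa_r(F)/r!$. Every term of $F$ contains a factor $\eta$, so only $r\le L$ contributes.

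We use two standard facts (Janson, 1997; Peccati and Taqqu, 2011). First, a joint moment of Hermite polynomials is the sum over pairings of their indices with no pair inside one factor, and the joint cumulant is the sum over the connected pairings. Second, $\|h_j\|_r\le r^{j/2}\sqrt{j!}$ for $r\ge2$.

Suppose that $[a]\le1$. Bounding each connected pairing by Lemma B.3(2) gives
$$[\mathcal N(a)]\le\sum_{r=2}^L\frac{\mathbb E\bar F^r}{r!},\qquad\bar F=\sum_{j\ge1}\bar c_jh_j,\qquad\bar c_j=\sum_k\binom{k-1}jR^{k-j}\|a_k\|_*\le\frac{L^{-j}}{j!}.$$
Since $\|\bar F\|_r\le\sum_{j\ge1}L^{-j/2}\le2/\sqrt L$ for $r\le L$, we obtain $[\mathcal N(a)]\le1/2$.

The target sequence $b_k=\kappa_k/k!$ satisfies $[b]\le1/2$ by tameness. Thus $a\mapsto b-\mathcal N(a)$ maps the ball $\{[a]\le1\}$ continuously into itself. By Brouwer's theorem it has a fixed point $a$, and then $\xi_a$ has the required cumulants.

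It remains to prove regularity. The Jacobian $M=\nabla u_a(Z)=\sum_k(k-1)a_k(H_{k-2}(Z),\cdot,\cdot)$ is symmetric. Expand the matrix $\mathbb EM^{4L}$ over pairings, and orient all contractions according to the order of the factors. Lemma B.3(1) gives $\|\mathbb EM^{4L}\|\le\mathbb E\bar M^{4L}$, where $\bar M=\sum_k(k-1)\|a_k\|_*h_{k-2}$. Moreover,
$$\|\bar M\|_{4L}\le L\sum_k(2L)^{k-2}\|a_k\|_*\le L^{-3}.$$
Hence $\mathbb E\|M\|^{4L}\le\operatorname{tr}\mathbb EM^{4L}\le DL^{-12L}\le1$. By Lemma B.1(2), $\xi_a$ is $6$-regular. $\square$

### Proof of Proposition 4.3

**Step 1** (*Cancel the cumulants of $\nu$*). Scale so that $\tau=1$. By Lemma B.2, the sequence $(-\kappa_k(\nu))$ is $3L^{-5}$-tame. Proposition 4.2 gives a $6L^{-2}$-regular law $\omega$ with these cumulants, except that $sI$ is added to the second, where $s=L^{-4}$. Let $\xi\sim\mu*\omega$. This law is $(1/L)$-regular, and its cumulants are $\lambda_1,\lambda_2+sI,\lambda_3,\dots,\lambda_L$.

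**Step 2** (*A Stein identity*). Comparing coefficients in $\mathbb E[\xi e^{\langle\eta,\xi\rangle}]=\nabla\Lambda(\eta)\,\mathbb Ee^{\langle\eta,\xi\rangle}$ shows that every polynomial vector field $w$ of degree less than $L$ satisfies
$$\mathbb E\langle\xi,w(\xi)\rangle=\sum_{k=1}^L\frac{\langle\kappa_k(\xi),\mathbb E\nabla^{k-1}w(\xi)\rangle}{(k-1)!}.$$
For a general smooth $w$ with polynomially bounded derivatives, subtract the polynomial $\sum_{j<L}\langle\mathbb E\nabla^jw,\mathcal A_j\rangle/j!$. By (B.1) and $\|\xi-\mathbb E\xi\|_2\le\sqrt D$, the identity then holds with error at most $\sqrt D\,L^{-L}\|\nabla^Lw\|_4$.

Let $Y_r$ be a Brownian motion started at $\xi$, let $p_r$ be its density, and put $S_r(y)=y+(r+s)\nabla\log p_r(y)$. For a vector field $v$ and $w=v*N_r$, integration by parts gives
$$\mathbb E\langle S_r,v\rangle(Y_r)=\mathbb E\langle\xi,w(\xi)\rangle-s\,\mathbb E\operatorname{div}w(\xi). \tag{B.3}$$
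Consequently,
$$\Big|\mathbb E\langle S_r,v\rangle(Y_r)-\sum_{k=1}^L\frac{\langle\lambda_k,\mathbb E\nabla^{k-1}w(\xi)\rangle}{(k-1)!}\Big|\le\sqrt D\,L^{-L}\|\nabla^Lw(\xi)\|_4. \tag{B.4}$$

**Step 3** (*Upper bound*). Take $r=1$ and $v=S_1$. This choice is admissible because the score of a Gaussian convolution grows at most linearly (Polyanskiy and Wu, 2016). Bessel's inequality gives $|\nabla^kw(x)|^2\le k!\,\mathbb E|v(x+Z)|^2$, and for $k\ge1$ we may first subtract a constant from $v$. Also $S_1(Y_1)=\mathbb E[\xi-s(Y_1-\xi)\mid Y_1]$, so $\|S_1-\mathbb ES_1\|_4\le\sqrt D$. Now (B.4) yields
$$\|S_1\|_2^2\le\|S_1\|_2\sum_k|\lambda_k|+DL^{-L/2}.$$
The last term is at most $\epsilon^2$. By (1.3),
$$W_2(\mu*\omega*N_1,N_{1+s})\le\|S_1\|_2\le\sum_k|\lambda_k|+\epsilon.$$
The same argument with $\nu$ in place of $\mu$ gives
$$W_2(\nu*\omega*N_1,N_{1+s})\le\epsilon. \tag{B.5}$$
Convolve the first pair of laws with $\nu$ and the second with $\mu$. Both pairs then contain $\mu*\nu*\omega*N_1$, and convolution does not increase $W_2$. The triangle inequality and a further convolution with $N_{1-s}$ give (4.1).

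**Step 4** (*Lower bound*). Put $\varrho=W_2(\mu,\nu)+\epsilon$. By (B.5), the law of $Y_1$ is within $W_2$ distance $\varrho$ of $N_{1+s}$. By (1.4), $\mathrm{KL}(p_2\|N_{2+s})\le\varrho^2/2$. De Bruijn's identity gives
$$-\frac d{dr}\mathrm{KL}(p_r\|N_{r+s})=\frac{\|S_r\|_2^2}{2(r+s)^2}.$$
By (B.3), $S_3(Y_3)=\mathbb E[S_r(Y_r)\mid Y_3]$ for $r\le3$. Integrating over $[2,3]$ therefore gives $\|S_3\|_2\le4\varrho$.

The law of $Y_3$ is $6$-regular. Use its Appell tensors to define $v=\lambda_k(\mathcal A_{k-1},\cdot)$. For this field the right side of (B.4) vanishes, and the sum equals $|\lambda_k|^2$. By (B.1),
$$|\lambda_k|^2\le\|S_3\|_2\|v\|_2\le4\varrho\cdot6^{k-1}(k-1)!\,|\lambda_k|.$$
This proves (4.2). $\square$

## Appendix C. Proof of the Regularity Lemma

Auxiliary variables are always conditionally independent of a fresh channel output, given the channel input.

**Lemma C.1.** *Let $A\ge2$.*

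1. *Given a prior $\rho$ and finitely many channels with outputs $Y_i$, some finite-valued $U$ maximizes $A\sum_iI(U;Y_i)-I(U;\vartheta)$. It satisfies $I(U;\vartheta)\le A\sum_iI(U;Y_i)$, and each posterior given $U$ is $A$-closed for each channel.*
2. *If $\rho$ is $A$-closed, then $\operatorname{Var}\mathbb E[h(Y)\mid\vartheta]\le\operatorname{Var}h(Y)/A$ for all $h\in L^2$.*
3. *If $\rho$ is $A$-closed for $Y=\mu_\vartheta+Z$, then $W_2^2(\nu,P_\rho)\le4\,\mathrm{KL}(\nu\|P_\rho)$ for every law $\nu$.*

*Proof.* In part 1, the objective is the mean of a continuous function of the posterior. By Carathéodory's theorem it has a finite-valued maximizer, and the maximum is nonnegative.

Suppose that a posterior $\rho_0$ fails to be closed, as witnessed by $\rho'$. For small $\lambda$, split it as $\rho_0=\lambda\rho'+(1-\lambda)\rho''$. Then $\mathrm{KL}(\rho''\|\rho_0)=O(\lambda^2)$. By the chain rule, this refinement of $U$ increases the objective by at least a positive multiple of $\lambda$, which is a contradiction.

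For parts 2 and 3, put $F(h)=\log\mathbb Ee^{h(Y)}$. Closedness and the variational formula for relative entropy give $A\int h\,dP_{\rho'}\le AF(h)+\mathrm{KL}(\rho'\|\rho)$ for bounded $h$. Optimizing over $\rho'$ yields
$$\log\mathbb E\exp\big(A\,\mathbb E[h(Y)\mid\vartheta]\big)\le AF(h). \tag{C.1}$$
Expanding (C.1) to second order in $h$ proves part 2.

For part 3, let $Q_cg(y)=\inf_x\{g(x)+|x-y|^2/(2c)\}$. By Bobkov and Götze (1999), a law satisfies $W_2^2\le2c\,\mathrm{KL}$ if and only if $\log\mathbb Ee^{Q_cg}\le\mathbb Eg$ for all bounded continuous $g$. Applying this to each Gaussian $P_\vartheta$, and then using (C.1), gives $F(Q_1g)\le AF(g/A)$.

Take $c=A/(A-1)\le2$. Then $Q_c=Q_1Q_{c/A}$ and $A^{-1}Q_{c/A}g=Q_c(g/A)$. Therefore
$$F(Q_cg)\le AF\big(Q_c(g/A)\big)\le\dots\le A^jF\big(Q_c(g/A^j)\big)\le A^jF(g/A^j).$$
The right side tends to $\mathbb Eg$ as $j\to\infty$. $\square$

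### Proof of Proposition 4.4

**Step 1** (*A family of potentials*). For $0\le j\le L$, let $Y^{(j)}$ be $\mu_\vartheta$ plus Gaussian noise of variance $(1+j/L)/2$. Put $A_j=2A(L+1)/(j+1)$ and $M=4AL(L+1)$, and define
$$G_j(\rho)=\max_U\big[A_jI(U;Y^{(j)})-I(U;\vartheta)\big].$$
Then $0\le G_{j+1}\le G_j$, and $G_0\le A_0I(\vartheta;Y^{(0)})\le4ALK$. For any finite-valued $V$ with posteriors $\rho^V$, the chain rule gives
$$G_j(\rho)\ge A_jI(V;Y^{(j)})-I(V;\vartheta)+\mathbb EG_j(\rho^V). \tag{C.2}$$

**Step 2** (*Imitate the optimizer from data*). Let $U$ attain $G_{j+1}(\rho)$, and put $H=I(U;\vartheta)$. Observe $M$ copies $\mathbf Y=(Y_1,\dots,Y_M)$ of $Y^{(j)}$, and draw $V$ from the conditional law of $U$ given $\mathbf Y$. Then $(V,\mathbf Y)$ has the law of $(U,\mathbf Y)$, so
$$I(V;\vartheta)+I(V;\mathbf Y\mid\vartheta)=I(V;\mathbf Y)\le H.$$
By symmetry and conditional independence, $I(V;Y_1\mid\vartheta)\le H/M$. Let $Y^{(j)}$ now denote a fresh copy. By (1.3) and the joint convexity of $W_2^2$,
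$$\mathbb E\,W_2^2\big(\operatorname{law}(Y_1\mid V),\operatorname{law}(Y^{(j)}\mid V)\big)\le2H/M.$$
Apply (1.4) with $v=1/(2L)$ and average over $V$. This gives
$$I(U;Y^{(j+1)})=I\big(V;Y_1+Z/\sqrt{2L}\big)\le I(V;Y^{(j)})+2LH/M.$$
Since $1+2LA_j/M=A_j/A_{j+1}$, it follows that
$$A_jI(V;Y^{(j)})-I(V;\vartheta)\ge\frac{A_j}{A_{j+1}}G_{j+1}(\rho)\ge G_{j+1}(\rho).$$
By (C.2), $\mathbb EG_{j+1}(\rho^V)\le G_j(\rho)-G_{j+1}(\rho)$.

**Step 3** (*Halve the potential*). At stage $j$, let $\rho$ be the posterior given the summaries kept so far. If $G_{j+1}(\rho)\le G_j(\rho)/2$, do nothing. Otherwise draw $V$ as in Step 2 from fresh data, keep $V$, and discard the data. In both cases the expected potential is at least halved.

Let $V$ now collect all the summaries from stages $0,\dots,L-1$. Then $\mathbb EG_L(\rho^V)\le4ALK\epsilon$. Each $Y^{(j)}$ can be simulated from two copies of $Y$, so at most $2LM\le16AL^3$ copies are used.

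Finally, given $V$, choose $U$ by Lemma C.1(1). Since $Y^{(L)}=Y$ and $A_L=2A$,
$$I(U;\vartheta\mid V)\le2A\,I(U;Y\mid V)-I(U;\vartheta\mid V)\le\mathbb EG_L(\rho^V).\qquad\square$$

## Appendix D. Proof of Theorem 4.1

Put $\delta=L^{-31}$ and $T=L^{60}m$, and consider the channel $Y=\sqrt T\Delta+Z$. Let $P_\rho$ be the law of $Y$ under a prior $\rho$. Write the $m$ samples as the $d\times m$ matrix
$$X=\zeta+\sqrt{1-\delta}\,Z,$$
where, given $\vartheta$, the columns of $\zeta$ are independent $N(0,\delta I+\Delta)$ vectors. Let $\nu_\rho$ and $Q_\rho$ be the laws of $\zeta$ and $X$.

Call $\rho$ *$K$-flat* if $\operatorname{Var}h(Y)\le K\,\mathbb E\operatorname{Var}(h(Y)\mid\vartheta)$ for all $h\in L^2$, and *flat* if it is $2$-flat. By Lemma C.1(2), an $A$-closed prior with $A\ge2$ is flat.

**Step 1** (*Flat priors give tame cumulants*). Let $\rho$ be flat and let $u$ be a polynomial. Then $\varphi(\Delta)=\mathbb E[u(\zeta)\mid\Delta]$ is a polynomial, and it equals $\mathbb E[h(Y)\mid\Delta]$ for some polynomial $h$. Flatness and the Hermite expansion give
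$$\operatorname{Var}\varphi\le\mathbb E\operatorname{Var}(h(Y)\mid\vartheta)=\sum_{k\ge1}\frac{\mathbb E|\nabla^k\varphi|^2}{T^kk!}.$$
We have $\nabla\varphi=\frac12\sum_{i\le m}\mathbb E[\nabla^2_{\zeta_i}u\mid\Delta]$, where $\zeta_i$ is the $i$th column. Iterating and using the Cauchy–Schwarz inequality gives $|\nabla^k\varphi|^2\le m^k\mathbb E[|\nabla^{2k}u|^2\mid\Delta]$. With the Gaussian Poincaré inequality, we obtain
$$\operatorname{Var}u(\zeta)\le2\delta\,\mathbb E|\nabla u|^2+\sum_{k\ge1}L^{-60k}\,\mathbb E|\nabla^{2k}u|^2.$$
This implies (B.2) with $\sigma=L^{-15}$. So the cumulants of $\nu_\rho$ are $6L^{-15}$-tame.

**Step 2** (*Surrogate laws*). For each flat $\rho$, fix a law $R^0_\rho$ given by Proposition 4.2 for the cumulants of $\nu_\rho$, with $\sigma=L^{-12}$. Put $\tau=L^{-6}$ and $\varsigma=L^{-24}+3\tau^2$, and define
$$R_\rho=R^0_\rho*N_{3\tau^2},\qquad\hat Q_\rho=R_\rho*N_v,\qquad v=1-\delta-\varsigma\ge3/4.$$
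By Lemma B.1, $R_\rho$ is $6\tau$-regular. Its moments up to order $L$ are those of $\nu_\rho*N_\varsigma$, so they are linear in $\rho$. Note also that $Q_\rho=\nu_\rho*N_\varsigma*N_v$.

If two $12\tau$-regular laws $\mu,\mu'$ have the same moments up to order $L$, then
$$\mathrm{TV}(\mu*N_v,\mu'*N_v)\le\epsilon. \tag{D.1}$$
Indeed, (4.1) at scale $1/2$ gives $W_2(\mu*N_{1/2},\mu'*N_{1/2})\le\epsilon$. Then (1.4), with variance $1/4$, and Pinsker's inequality give (D.1).

**Step 3** (*The surrogates are less informative than $Y$*). Let $\rho,\rho'$ be flat, and put $w=W_2(P_\rho,P_{\rho'})$. Both $P_\rho$ and $P_{\rho'}$ have Poincaré constant at most $2$, so they are $5$-regular. By (4.2) at scale $5L^5$, their $k$th cumulants differ by at most $L^{7k}(w+\epsilon)$. Hence the $k$th cumulants of $\Delta$ under the two priors differ by at most $T^{-k/2}L^{7k}(w+\epsilon)$.

The cumulant series of $\zeta$ at $\eta$ is that of $\delta I+\Delta$ at $\eta\eta^T/2$. So the odd cumulants of $\zeta$ vanish, and $\kappa_{2k}(\zeta)$ is $(2k)!/(2^kk!)$ times the symmetrization of $\kappa_k(\delta I+\Delta)\otimes I_m^{\otimes k}$. For $2k\le L$, it follows that
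$$|\kappa_{2k}(\nu_\rho)-\kappa_{2k}(\nu_{\rho'})|\le\big(L^8\sqrt{m/T}\big)^k(w+\epsilon)=L^{-22k}(w+\epsilon).$$
Apply (4.1) to $R^0_\rho$ and $R^0_{\rho'}$ at scale $\tau$, and then (1.4) with variance $\tau^2$. This gives
$$\mathrm{KL}(R_\rho\|R_{\rho'})\le\tfrac12(w+3\epsilon)^2\le W_2^2(P_\rho,P_{\rho'})+9\epsilon^2. \tag{D.2}$$

**Step 4** (*Merging*). Let $\pi$ be an $L^2$-closed prior. We construct a Markov chain of finite-valued variables $\vartheta=\alpha_0,\alpha_1,\dots,\alpha_L$, each of which determines $f$. Write $\pi_j$ for the posterior of $\vartheta$ given $\alpha_j$, and put $i_j=I(\alpha_j;Y)$. We maintain three properties:

- (a) $\pi_j$ is $(1-\frac1{4L})^{-j}$-flat, and hence flat;
- (b) $\mathbb E\,\mathrm{TV}(Q_{\pi_j},\hat Q_{\pi_j})\le(j+1)\epsilon$;
- (c) $i_j\le2^{-j}Td+2L^{-2}$.

For $j=0$, the posterior is a point mass, so (a) and (c) are immediate. The law $\nu_{\pi_0}*N_\varsigma$ is Gaussian with covariance at most $4\tau^2I$, so (b) follows from (D.1).

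Suppose that $\alpha_j$ has been constructed, and let $\xi_j$ have law $R_{\pi_j}$ given $\alpha_j$. By (D.2) and Lemma C.1(3),
$$I(\alpha_j;\xi_j)\le\mathbb E\,\mathrm{KL}(R_{\pi_j}\|R_\pi)\le4i_j+9\epsilon^2. \tag{D.3}$$
For each value of $f$, apply Lemma C.1(1) to the conditional law of $\alpha_j$, with $A=4L$ and with the two channels $\alpha_j\mapsto Y$ and $\alpha_j\mapsto\xi_j$. Call the resulting variable $U$, and set $\alpha_{j+1}=(f,U)$.

Condition on $\alpha_{j+1}$. Lemma C.1(2) for the first channel gives
$$\operatorname{Var}h(Y)\le\Big(1-\frac1{4L}\Big)^{-1}\mathbb E\operatorname{Var}(h(Y)\mid\alpha_j).$$
This propagates (a).

Lemma C.1(2) for the second channel and Lemma B.1(4) show that the mixture $\mathbb E[R_{\pi_j}\mid\alpha_{j+1}]$ is $12\tau$-regular. Since $\pi_{j+1}=\mathbb E[\pi_j\mid\alpha_{j+1}]$, this mixture has the same moments up to order $L$ as $R_{\pi_{j+1}}$. By (D.1), $\mathbb E[\hat Q_{\pi_j}\mid\alpha_{j+1}]$ is within $\epsilon$ of $\hat Q_{\pi_{j+1}}$ in total variation. Also $Q_{\pi_{j+1}}=\mathbb E[Q_{\pi_j}\mid\alpha_{j+1}]$, so convexity propagates (b).

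Finally, $f$ is a function of $\alpha_j$, so conditioning on it does not increase $I(\alpha_j;Y)$ or $I(\alpha_j;\xi_j)$. By Lemma C.1(1) and (D.3),
$$I(\alpha_{j+1};\vartheta)\le I(\alpha_{j+1};\alpha_j)\le\log2+4L(5i_j+9\epsilon^2)\le1+20Li_j.$$
Since $\pi$ is $L^2$-closed, $i_{j+1}\le L^{-2}(1+20Li_j)\le L^{-2}+i_j/2$. This propagates (c).

At $j=L$, (c) and (D.3) give $I(f;\xi_L)\le9L^{-2}$. By Pinsker's inequality, an observation $O$ lowers the Bayes error by at most $\sqrt{I(f;O)/2}$. By (b), the pair $(f,X)$ is within $(L+1)\epsilon$ in total variation of $(f,\xi_L+\sqrt v\,Z)$. We conclude that, under an $L^2$-closed prior, observing $X$ lowers the Bayes error by at most $3/L$.

**Step 5** (*General priors*). Apply Proposition 4.4 to an arbitrary prior, with $A=L^2$ and $K=Td$. One copy of $Y$ is equivalent to $\mathsf W_{2T}$, and $32L^5T\le L^{66}m$. So $V$ can be generated from $\mathsf W_{L^{66}m}$. Moreover, $I(U;f\mid V)\le4L^3Td\,\epsilon\le L^{-2}$.

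Writing $r(\cdot)$ for the Bayes error given the listed variables, Step 4 yields
$$r(\mathsf W_{L^{66}m})\le r(V)\le r(V,U)+\frac1L\le r(V,U,X)+\frac4L\le r(\mathsf S_m)+\frac4L.\qquad\square$$

## Appendix E. Proof of Corollary 2.2

Fix a prior. Use either $\mathsf S_{\lfloor n/4\rfloor}$ or $\mathsf W_{n/4}$ as a pilot experiment. By standard tail bounds, each gives an estimate of $\Sigma$ with entrywise error at most $\lambda=K_1(C)\sqrt{L/n}$, except with probability $\epsilon$. Let $\Sigma_0=\Theta_0^{-1}$ be the point in the support of the prior that is entrywise closest to this estimate.

On the good event, $\Theta-\Theta_0=\Theta(\Sigma_0-\Sigma)\Theta_0$ has entries at most $2C'^2\lambda$ in absolute value, and at most $2s$ nonzero entries per column. Hence, for $K$ large enough,
$$\|\Theta_0^{1/2}\Sigma\Theta_0^{1/2}-I\|\le C\|\Theta-\Theta_0\|\le4CC'^2s\lambda\le L^{-111}.$$
Condition on the pilot data, and restrict the posterior to the matrices satisfying this bound. On average, the restriction changes any Bayes error by at most $\epsilon$. Theorem 2.1 now applies to the transformed samples $\Theta_0^{1/2}X_i$.

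The map $\Sigma\mapsto\Theta_0^{1/2}\Sigma\Theta_0^{1/2}$ has singular values in $[C^{-1},C]$. So white noise at level $t$ for the transformed matrix can be simulated from $\mathsf W_{C^2t}$, and it can simulate $\mathsf W_{t/C^2}$. Using the theorem with sample sizes $n$ and $n_1=\lceil n/2\rceil$, we obtain
$$\mathsf S_n\preceq_{9/L}\mathsf W_{n/4}\otimes\mathsf W_{C^2n'}\preceq_0\mathsf W_{2C^2n},\qquad\mathsf W_{n/(2C^2)}\preceq_{9/L}\mathsf S_{\lfloor n/4\rfloor}\otimes\mathsf S_{n_1'}\preceq_0\mathsf S_n,$$
where $n_1'=\lceil(1+1/L)n_1\rceil$. The bounds on $\gamma$ follow. $\square$
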